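# Perfect simulation of nonlinear Hawkes processes with unbounded intensity and infinite memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phi, Löcherbach and Reynaud-Bouret showed that a stationary network of counting processes can be sampled exactly if its intensities are bounded and admit a subcritical Kalikow decomposition. We remove both hypotheses. On any countable network, a Lipschitz intensity can be sampled exactly whenever the associated linear Hawkes process has finite stationary rates, and this condition is sharp. On finite networks, subcritical excitation and a first moment of the memory suffice, however strong the inhibition. For kernels with sufficient polynomial decay, the expected number of generated points is proportional to the volume of the requested window. The main step is to produce, in finite time, almost surely valid bounds on the influence of all points not yet simulated.

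## 1. Known results and what is new

A perfect simulation algorithm stops almost surely and returns an exact sample of a stationary process in a bounded window.

The main theorem of Phi, Löcherbach and Reynaud-Bouret [1, Theorem 1], which follows [2, 3], concerns intensities $\phi^i=\sum_v\Delta^i_v$. Each $\Delta^i_v\in[0,\Gamma^i_v]$ depends only on a finite space-time neighbourhood $v$, and $\Gamma_i=\sum_v\Gamma^i_v<\infty$. The theorem gives uniqueness and perfect simulation when

$$\sup_i\frac1{\Gamma_i}\sum_v\Gamma^i_v\sum_j\Gamma_j|v_j|<1,\tag{1}$$

where $|v_j|$ is the length of the section of $v$ at node $j$.

The other exact samplers I know for nonlinear processes also need bounded intensities. They include Brémaud's for bounded memory [4, §5.3] and that of Gonçalves and Mauffret [5] for a nearest-neighbour model with resets. Unbounded intensities have been treated for *linear* processes on finite networks, by Møller and Rasmussen [6], Chen [7], and Chen and Wang [8].

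Stability is known much more generally. Brémaud and Massoulié [9] and Massoulié [10] proved it under a contraction condition on the Lipschitz kernels. For one node with subcritical excitation and arbitrary inhibition, renewal structures were built by Costa, Graham, Marsalle and Tran [11] for bounded memory. Raad [12] did so for unbounded memory under a $t\log t$ moment condition. See also [13, 14].

This paper proves the following.

1. Perfect simulation holds for Lipschitz intensities on arbitrary countable networks, under the sharp linear stability condition. No boundedness, monotonicity, finite range or moment assumption is needed. The same theorem covers condition (1).
2. On finite networks, a first moment replaces the contraction condition.
3. For monotone intensities satisfying our growth and memory assumptions, uniqueness of the stationary law already implies perfect simulation.
4. With sufficient polynomial decay, the expected number of generated points is linear in the volume of the window.

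To my knowledge, this is the first perfect sampler for nonlinear Hawkes processes with unbounded intensity and unbounded memory, even for one node.

**Sources of the methods.** Upper and lower processes inside a dominating process come from Kendall and Møller [15]. Item 3 parallels van den Berg and Steif [16]. Lemma 3 adapts arguments of [9, 17, 12]. Locating the last violation of a sequence of bounds is the "record-breaker" idea; see [18], where Bernoulli factories also appear. Splitting a transition with a factory is used in [19]. Section 6 samples clusters in the manner of Brix and Kendall [20].

## 2. Statements

Let $I$ be countable and $S=I\times\mathbb R$, with $dz$ the product of counting and Lebesgue measure. Write $z=(i,t)$ and $y=(j,s)$. A *configuration* is a subset of $S$ that is locally finite on each node. A *box* is a set $J\times[-r,0]$ with $J$ finite.

An intensity is a measurable function $\phi_z(x)\ge0$ that is invariant under simultaneous time shifts of $z$ and $x$, and depends only on the points of $x$ strictly before $t$. A *solution* is a random configuration $X$, without simultaneous points, whose stochastic intensity is $\phi_z(X)$.

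A *kernel* is a function $g(z,y)=g_{ij}(t-s)\ge0$, with each $g_{ij}$ integrable and zero on $(-\infty,0]$. Put $g(z,x)=\sum_{y\in x}g(z,y)$. Fix a vector $\mu\ge0$ and kernels $g\le h$, and let $G_{ij}=\int g_{ij}$ and $H_{ij}=\int h_{ij}$. Vectors indexed by $I$ are also viewed as functions on $S$.

**(A1) Growth.** We have $\phi_z(x)\le\mu_i+g(z,x)$, and $m:=\sum_{n\ge0}G^n\mu$ has finite entries.

**(A2) Fading memory.** The vector $Hm$ has finite entries, and for some $\ell\ge0$,
$$|\phi_z(x)-\phi_z(x\cap B)|\le h(z,x\setminus B)$$
whenever $h(z,x)<\infty$ and $B=J\times[s,\infty)$, with $J\ni i$ finite and $s\le t-\ell$.

The inequality in (A2) follows from the stronger condition

**(Lip)** $\quad|\phi_z(x)-\phi_z(x')|\le h(z,x\triangle x')$ whenever $h(z,x\cup x')<\infty$.

A solution is *tempered* if $\mathbb E\phi_z(X)\le m_i$ for almost every $z$. If a solution has maximal mean rates $\bar m$, then (A1) gives $\bar m\le\mu+G\bar m$. So it is tempered as soon as $G^n\bar m\to0$. This covers all solutions when $g=0$. When $I$ is finite and the spectral radius $\rho(G)$ is below $1$, it covers all stationary solutions with finite rates.

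**Permitted operations.** The algorithm uses exact real arithmetic and uniform random variables. It evaluates $g$ and $h$, evaluates $\phi$ on *finite* configurations, and samples Poisson processes of intensity $\mu$ or $g(\cdot,y)$ in a box. It also uses convergent upper bounds for the explicit integrals (5), which involve only $\mu,g,h$. These bounds are elementary when $I$ is finite or $g=0$; see the end of Section 5.

**Theorem 1.** *Assume (A1), (A2) and one of the following.*

- *(a) Condition (Lip) holds and $H^nm\to0$ coordinatewise.*
- *(b) The set $I$ is finite and $\int_0^\infty t\,h_{ij}(t)\,dt<\infty$ for all $i,j$.*
- *(c) Each $\phi_z$ is nondecreasing on $\{x:h(z,x)<\infty\}$, and there is at most one law of a stationary tempered solution.*

*Then there is exactly one law of a tempered solution, and it is stationary. For every box $W$, the algorithm of Sections 4 and 5 stops almost surely and returns an exact sample of this law on $W$.*

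**Corollary 1 (sharp Lipschitz condition).** *Suppose that (Lip) holds, that $\phi_z(\emptyset)\le\mu_i$, and that $\sum_nH^n\mu$ has finite entries. Then the conclusion of Theorem 1 holds. If the series has an infinite entry, the intensity $\mu_i+h(z,x)$ satisfies the other two hypotheses but has no stationary solution with finite rates.*

*Proof.* Take $g=h$. Then $Hm\le m$ and $H^nm=\sum_{k\ge n}H^k\mu\to0$, so (a) applies. Conversely, stationary rates of the linear model satisfy $\bar m=\mu+H\bar m$, hence $\bar m\ge\sum_nH^n\mu$. ∎

For finite $I$, this covers the whole range $\rho(H)<1$ of [9].

**Corollary 2.** *Condition (1) is a special case of Theorem 1(a).*

*Proof.* Take $g=0$, $\mu=m=\Gamma$ and $h_{ij}(s)=\sum_v\Gamma^i_v\mathbf 1\{(j,-s)\in v\}$. Condition (Lip) holds because $\Delta^i_v$ changes by at most $\Gamma^i_v$, and only if the configuration changes in $v$. Condition (1) says exactly that $H\Gamma\le c\,\Gamma$ for some $c<1$.

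In [1] the decomposition is required only on an invariant set $\mathcal Y$. In that case use the intensity $\sum_v\min(\Delta^i_v,\Gamma^i_v)$. It agrees with $\phi^i$ on $\mathcal Y$, so every solution living in $\mathcal Y$ has the law that we sample. ∎

**Example.** Let
$$\phi_z(x)=\psi_i\Big(\sum_{(j,s)\in x,\ s<t}w_{ij}(t-s)\Big),\tag{2}$$
with $w_{ij}$ signed and $\psi_i\ge0$ nondecreasing and $c_i$-Lipschitz. Set $\phi_z(x)=0$ if the sum is not absolutely convergent. We may take $\mu_i=\psi_i(0)$, $g_{ij}=c_iw_{ij}^+$ and $h_{ij}=c_i|w_{ij}|$.

On a finite network, part (b) applies whenever $\rho(G)<1$ and $\int t|w_{ij}(t)|\,dt<\infty$. The size of the negative parts is unrestricted. The same $\mu,g,h$ work if one adds a refractory period of length $\ell$, or resets the sum at each point of node $i$.

### Cost

Let $I=\mathbb Z^d\times\{1,\dots,q\}$ with $d\ge0$, and put $D=d+1$. Finite networks are the case $d=0$. Call the second coordinate the *type*, and let $|z-y|$ be the sup-distance in $\mathbb Z^d\times\mathbb R$.

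Suppose that $\mu,g,h$ are invariant under $\mathbb Z^d$; the intensity $\phi$ need not be. Let $\bar G,\bar H$ be the $q\times q$ matrices obtained by summing $G,H$ over lattice displacements.

**Theorem 2.** *In this setting assume (A1), (A2), $\rho(\bar G)<1$ and $h(z,y)\le C(1+|z-y|)^{-\beta}$. Suppose that either*

- *(i) condition (Lip) holds, $\rho(\bar H)<1$ and $\beta>2D$; or*
- *(ii) $d=0$ and $\beta>3$.*

*Then for every $R\ge1$, the stationary law on $\{|z|\le R,\ t\le0\}$ can be sampled exactly while generating at most $C'R^D$ points on average. Rejected points are included in this count, and $C'$ does not depend on $R$.*

This order is optimal when the stationary rates are bounded below, since the output has that size. The sampler does not use the integrals (5). It needs only finitely many constants and draws from the normalised kernels $g$.

As in [1], cost means the number of generated points, not arithmetic operations. I claim no cost bound in the full generality of Theorem 1. Also, (A2) does not cover all the discontinuous rate functions allowed in [5].

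## 3. Existence and uniqueness

Let $\Pi$ be a unit Poisson process on $S\times(0,\infty)$ relative to a filtration $(\mathcal F_t)$. Write its atoms as $(z,u_z)$. We use three standard facts [21; 9, Lemmas 3 and 4; 10].

- **(P1)** The atoms in a predictable band $a(z)\le u\le a(z)+b(z)$, with $a\ge0$, have stochastic intensity $b$. A process with a stochastic intensity has no point in a predictable set that is almost surely $dz$-null.
- **(P2)** If $b$ is $\mathcal F_\tau$-measurable and locally integrable after a stopping time $\tau$, then given $\mathcal F_\tau$, the atoms in the band after $\tau$ form a Poisson process of intensity $b$.
- **(P3)** On an enlarged probability space, every solution has the form $X=\{z:u_z<\phi_z(X)\}$ for such a $\Pi$, with $X$ adapted.

### 3.1 The dominating process

Iterate the increasing map $x\mapsto\{z:u_z<\mu_i+g(z,x)\}$ from $\emptyset$. The union $Y$ of the iterates is the least solution of
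$$Y=\{z:u_z<\Lambda_z\},\qquad\Lambda_z=\mu_i+g(z,Y).$$
It is adapted and stationary. The $n$th iterate has rates $\sum_{k<n}G^k\mu$, so $Y$ has rates $m$. Since $\mathbb Eh(z,Y)=(Hm)_i<\infty$, (P1) shows that almost surely $h(z,Y)<\infty$ for all $z\in Y$. Give each $z\in Y$ the mark $V_z=u_z/\Lambda_z$.

By the *branching process* we mean the following. Immigrants form a Poisson process of intensity $\mu$. Each individual $y$ independently has a Poisson process of children with intensity $g(\cdot,y)$. Put $S^-=I\times(-\infty,0]$.

**Lemma 1.** *On $S^-$, the pair $(Y,V)$ has the law of the branching process with independent uniform marks in $(0,1)$.*

*Proof.* Take boxes $W_n\uparrow S^-$. Run the iteration using only atoms over $W_n$. This gives a finite process $Y^n\subset Y$ with intensity $\Lambda^n_z=\mu_i+g(z,Y^n)$ on $W_n$. Marked by $u_z/\Lambda^n_z$, it has intensity $\Lambda^n_z\,dz\,dv$ on $W_n\times(0,1)$.

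In the marked branching process, consider the individuals whose whole ancestral line lies in $W_n$. Their intensity is the same function of their past [22]. The intensity determines the law of a finite marked point process [23], so the two laws agree.

By minimality, $Y^n\uparrow Y\cap S^-$, and hence $\Lambda^n\uparrow\Lambda$. Ancestral lines are finite, so the restricted branching processes also increase to the full one. Let $n\to\infty$. ∎

### 3.2 Lower and upper processes

For $L\subset U\subset Y$, let $[L,U]=\{x:L\subset x\subset U\}$. When $h(z,Y)<\infty$, let $\underline\phi_z[L,U]$ and $\overline\phi_z[L,U]$ be the infimum and supremum of $\phi_z$ on $[L,U]$. Otherwise set both to zero. Both are at most $\Lambda_z$.

By (A2), intersecting $L$ and $U$ with $B$ changes these numbers by at most $h(z,Y\setminus B)$. This bound tends to zero as $B\uparrow S$. After the intersection, only finitely many points matter. There are two consequences:

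- The numbers are predictable in $z$ when $L$ and $U$ are adapted.
- They are continuous in $(L,U)$ for pointwise convergence of indicators on $Y$.

Define $\Psi[L,U]=[L',U']$ by
$$L'=\{z\in Y:u_z<\underline\phi_z[L,U]\},\qquad U'=\{z\in Y:u_z\le\overline\phi_z[L,U]\}.$$
The map $\Psi$ preserves inclusion of intervals. Hence $\Psi^n[\emptyset,Y]$ decreases to an interval $[L^\infty,U^\infty]$, which is adapted and stationary. By continuity it is a fixed point of $\Psi$. By induction on $n$, for *any* pair $L\subset U\subset Y$, adapted or not,
$$[L,U]\subset\Psi[L,U]\quad\Longrightarrow\quad[L,U]\subset[L^\infty,U^\infty].\tag{3}$$
By (P1), the process $U^\infty\setminus L^\infty$ has intensity
$$\overline\phi_z[L^\infty,U^\infty]-\underline\phi_z[L^\infty,U^\infty].\tag{4}$$

**Lemma 2.** *If $L^\infty=U^\infty=:X$ almost surely, then $X$ is a stationary tempered solution, and every tempered solution has the law of $X$.*

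*Proof.* The fixed point equation and (A1) give $X=\{z:u_z<\phi_z(X)\}\subset Y$. This proves the first claim.

Represent a tempered solution $X'$ as in (P3), and build $Y$ and $X$ from the same $\Pi$. The process $X'\setminus Y$ has intensity
$$(\phi_z(X')-\Lambda_z)^+\le g(z,X'\setminus Y).$$
Let $f_i$ be the essential supremum over time of its mean intensity at node $i$. Then $f\le Gf$ and $f\le m$, so $f\le G^nm\to0$. Thus $X'\subset Y$. Now $[X',X']\subset\Psi[X',X']$, and (3) gives $X'=X$. ∎

Write $Y_{\le\tau}$ for the points of $Y$ up to time $\tau$.

**Lemma 3 (bands).** *Let $I$ be finite, $\tau$ an integer-valued stopping time, and $t_1\le\infty$. Let $L\subset U\subset Y$ be adapted and $\eta\ge0$ predictable. Suppose that each point of $U\setminus L$ with time in $(\tau,t_1]$ satisfies*
$$\underline\phi_z[L,U]-\eta(z)\le u_z\le\overline\phi_z[L,U]+\eta(z).$$
*Put $a(z)=0$ for $t\le\tau+\ell$, and $a(z)=(\underline\phi_z[L,U]-\eta(z))^+$ afterwards. Suppose that on $(\tau,t_1]$,*
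$$b(z)\ge\mu_i\mathbf 1_{t\le\tau+\ell}+2h(z,Y_{\le\tau})+2\eta(z).$$
*If the band $a\le u\le a+b$ has no atom during $(\tau,t_1]$, then $U\setminus L$ has no point during $(\tau,t_1]$.*

*Proof.* Almost surely no atom has an integer time. The first point of $Y$ after $\tau$ satisfies $u_z<\mu_i+g(z,Y_{\le\tau})$. If its time were at most $\min(\tau+\ell,t_1)$, it would lie in the band.

So a first point $z$ of $U\setminus L$ in $(\tau,t_1]$ would have $t>\tau+\ell$. All members of $[L,U]$ agree on $I\times[\tau,t)$, so (A2) gives $\overline\phi_z-\underline\phi_z\le2h(z,Y_{\le\tau})$. Then $(z,u_z)$ lies in the band, a contradiction. ∎

**Proposition 4.** *Each of (a), (b) and (c) implies $L^\infty=U^\infty$ almost surely.*

*Proof.* Put $Z=U^\infty\setminus L^\infty$.

(a) By (Lip), the intensity (4) is at most $h(z,Z)$. The rates $f$ of $Z$ therefore satisfy $f\le Hf$ and $f\le m$. Hence $f\le H^nm\to0$.

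(b) Apply Lemma 3 with $\tau=0$, $t_1=\infty$, $\eta=0$ and $b(z)=\mu_i\mathbf 1_{t\le\ell}+2h(z,Y_{\le0})$. This $b$ is $\mathcal F_0$-measurable, and
$$\mathbb E\int_{t>0}b\,dz=\ell\sum_i\mu_i+2\sum_{i,j}m_j\int_0^\infty t\,h_{ij}(t)\,dt<\infty.$$
By (P2), almost surely
$$\mathbb P(Z\text{ has no point after }0\mid\mathcal F_0)\ge\exp\Big(-\int_{t>0}b\,dz\Big)>0.$$
A stationary point process almost surely has no last point. So the $\mathcal F_0$-measurable event that $Z$ has a point before $0$ has probability zero. By stationarity, $Z=\emptyset$.

(c) By monotonicity, the two terms in (4) are $\phi_z(U^\infty)$ and $\phi_z(L^\infty)$. Hence $L^\infty$ and $U^\infty$ are both stationary tempered solutions. They have the same law and one contains the other, so they coincide. ∎

## 4. From certificates to an exact sample

We now work on $S^-$. Since intensities depend only on the past, the construction above makes $X\cap S^-$ a measurable function of $(Y,V)$ on $S^-$.

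A *certificate* consists of a box $B$, the marked set $Y\cap B$, and numbers $\varepsilon(z)\in[0,\infty]$ such that
$$h(z,Y\setminus B)\le\varepsilon(z)\qquad(z\in Y\cap B).$$
We always reset $\varepsilon(z)$ to $\infty$ if $z$ lies less than $\ell$ after the initial time of $B$.

**The sweep.** Start with $L=\emptyset$ and $U=Y\cap B$. Visit the points $z\in Y\cap B$ in time order, and put $\hat u_z=V_z(\mu_i+g(z,Y\cap B))$.

- If $\hat u_z<\underline\phi_z[L,U]-2\varepsilon(z)$, add $z$ to $L$.
- If $\hat u_z>\overline\phi_z[L,U]+2\varepsilon(z)$, remove $z$ from $U$.

The sweep *succeeds on* $W\subset B$ if at the end $L\cap W=U\cap W$.

This is a finite computation. In general the two bounds require an enumeration of subsets. For model (2), each requires one evaluation of $\psi_i$.

**Proposition 5.** *Suppose $L^\infty=U^\infty=X$. A sweep that succeeds on $W$ gives $L\cap W=X\cap W$. If a sequence of certificates has $B_k\uparrow S^-$ and $\varepsilon_k(z)\to0$ for each $z\in Y\cap S^-$, then all but finitely many of its sweeps succeed on $W$.*

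*Proof.* We show that $L\subset X\cap B\subset U$ throughout the sweep. Since $g\le h$, we have $|u_z-\hat u_z|\le\varepsilon(z)$. By (A2), $|\phi_z(X)-\phi_z(X\cap B)|\le\varepsilon(z)$. So the first rule applies only if $u_z<\phi_z(X)$, and the second only if $u_z>\phi_z(X)$. This proves the first claim.

Let $(L_k,U_k)$ be the result of sweep $k$. The bounds used at $z$ equal those of this final pair, since later decisions do not affect $\phi_z$.

Suppose infinitely many sweeps fail. The set $Y\cap W$ is finite and $Y$ is countable. So along a subsequence, a fixed $z_0\in Y\cap W$ lies in $U_k\setminus L_k$, and $(L_k,U_k)$ converges pointwise to some $(L_*,U_*)$.

If $u_z<\underline\phi_z[L_*,U_*]$, then continuity and $\varepsilon_k(z)\to0$ show that the first rule eventually applies at $z$. Hence $z\in L_*$. Likewise, $u_z>\overline\phi_z[L_*,U_*]$ implies $z\notin U_*$. Therefore $[L_*,U_*]\subset\Psi[L_*,U_*]$. By (3), $L_*=U_*$, which contradicts $z_0\in U_*\setminus L_*$. ∎

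## 5. Producing certificates

In general, no finite part of $Y$ bounds the influence of the rest. We get around this by choosing the order in which the randomness is revealed.

### 5.1 An effective Borel–Cantelli lemma

Fix $\sigma\in(0,1/2]$, and for $k\ge1$ put
$$p_k=1-\frac{1-\sigma^k}{1-\sigma^{k+1}}\in[\sigma^k/2,\ \sigma^k].$$
Let $\xi_k$ be independent Bernoulli$(p_k)$ variables. Let $K$ be the last index with $\xi_k=1$, or $0$ if there is none. A telescoping product gives $\mathbb P(K>k)=\sigma^{k+1}$.

The whole sequence $(\xi_k)$ can thus be sampled in finite time. Draw the geometric variable $K$, then draw the $\xi_k$ with $k<K$ independently.

We use Huber's Bernoulli factory [24]. Given $c>1$ and independent coins with unknown success probability $\pi\in[0,1/(2c)]$, it produces a coin with success probability $c\pi$. It uses finitely many tosses almost surely.

**Lemma 6.** *Let $\omega_1,\omega_2,\dots$ be a random sequence for which we can sample $\omega_k$ given its predecessors. Let $\mathcal E_k$ be an event that can be tested from $\omega_1,\dots,\omega_k$. Suppose that almost surely*
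$$\pi_k:=\mathbb P(\mathcal E_k\mid\omega_1,\dots,\omega_{k-1})\le p_k/2.$$
*Then we can draw $K$ first and afterwards generate $\omega_1,\omega_2,\dots$, each in finite time, so that the sequence has its prescribed unconditional law and no $\mathcal E_k$ with $k>K$ occurs.*

*Proof.* Draw $(\xi_k)$. At step $k$, independent trial copies of $\omega_k$ supply $\pi_k$-coins. If $\xi_k=1$, use the factory to toss a $\pi_k/p_k$-coin. If $\xi_k=1$ and this coin succeeds, sample $\omega_k$ conditioned on $\mathcal E_k$. In all other cases, sample it conditioned on $\mathcal E_k^c$.

Both are done by rejection with fresh trials. This terminates because the conditioning event almost surely has positive probability.

The variable $\xi_k$ is independent of $\omega_1,\dots,\omega_{k-1}$, which were built from $\xi_1,\dots,\xi_{k-1}$ and independent randomness. Given these predecessors, the first case therefore has probability $p_k\cdot\pi_k/p_k=\pi_k$. So $\omega_k$ has the correct conditional law. Finally, $\mathcal E_k$ can occur only if $\xi_k=1$. ∎

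### 5.2 Application to the branching process

Realise $Y$ as the branching process. Fix boxes $W\subset W_1\subset W_2\subset\cdots$ exhausting $S^-$, and let $W_0=\emptyset$. Let $Y_n$ be the finite set of individuals whose whole ancestral line, including themselves, lies in $W_n$. Put $\mathcal G_n=\sigma(Y_0,\dots,Y_n)$.

Given $\mathcal G_n$, the individuals at which an ancestral line is outside $W_n$ for the first time form a Poisson process of intensity
$$\mathbf 1_{W_n^c}\,\big(\mu+g(\cdot,Y_n)\big).$$
They have independent ordinary progenies. To obtain $Y_{n+1}$, generate those that fall in $W_{n+1}$, and then their descendants along lines staying in $W_{n+1}$. So $(n,Y_n)$ is a Markov chain that we can simulate.

For $F\ge0$ supported in $S^-$, write $F(x)=\sum_{y\in x}F(y)$. The preceding description gives
$$M_n(F):=\mathbb E[F(Y\setminus Y_n)\mid\mathcal G_n]=\int_{W_n^c}QF(y)\,\big(\mu(y)+g(y,Y_n)\big)\,dy,\tag{5}$$
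where
$$QF(y)=F(y)+\sum_{l\ge1}\int F(y_l)\,g(y_l,y_{l-1})\cdots g(y_1,y)\,dy_1\cdots dy_l.$$

**Lemma 7.** *Almost surely, $M_n(F)\to0$ for every $F=\mathbf 1_{W_k}$ and every $F=h(z,\cdot)$ with $z\in Y\cap S^-$.*

*Proof.* Suppose $F$ is $\mathcal G_l$-measurable and $M_l(F)<\infty$. Given $\mathcal G_l$, the sequence $(M_n(F))_{n\ge l}$ is a nonnegative supermartingale. Its mean tends to zero by dominated convergence, so it tends to zero almost surely. This handles $\mathbf 1_{W_k}$.

For fixed $z$, we have $\mathbb EM_l(h(z,\cdot))\le(Hm)_i<\infty$. By (5), $M_l(h(z,\cdot))$ depends only on the points of $Y_l$ strictly before $z$. By (P1), it is therefore finite at every $z\in Y_l$. Apply the first paragraph to each $l$ and each $z\in Y_l$. ∎

**Proof of Theorem 1.** Existence and uniqueness follow from Lemma 2 and Proposition 4.

To build certificates, take $\sigma=1/2$ and $n_0=0$. For $k\ge0$ define
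$$F_k=\mathbf 1_{W_k}+2^k\sum_{z\in Y_{n_k}}h(z,\cdot),\qquad n_{k+1}=\min\{n>n_k:M_n(F_k)\le p_{k+2}/2\}.$$
These stopping times are finite by Lemma 7. So the sequence $\omega_k=(n_k,Y_{n_k})$ can be simulated step by step. Put $\mathcal E_1=\emptyset$ and
$$\mathcal E_{k+2}=\{F_k(Y_{n_{k+2}}\setminus Y_{n_{k+1}})\ge1\}.$$
By Markov's inequality,
$$\mathbb P(\mathcal E_{k+2}\mid\omega_1,\dots,\omega_{k+1})\le M_{n_{k+1}}(F_k)\le p_{k+2}/2.$$
Generate the sequence by Lemma 6, and give each new point an independent uniform mark.

Fix $k\ge\max(K,1)$. For every $l\ge k$ we have $F_l(Y_{n_{l+2}}\setminus Y_{n_{l+1}})<1$. So this increment has no point in $W_k$, and it contributes at most $2^{-l}$ to $h(z,Y)$ for each $z\in Y_{n_k}$. Summing over $l\ge k$ gives
$$Y\cap W_k=Y_{n_{k+1}}\cap W_k,\qquad h(z,Y\setminus Y_{n_{k+1}})\le2^{1-k}\quad(z\in Y_{n_k}).$$
After step $k+1$ we therefore hold a certificate on $W_k$, with
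$$\varepsilon_k(z)=h(z,Y_{n_{k+1}}\setminus W_k)+2^{1-k}\quad\text{for }z\in Y_{n_k},$$
and $\varepsilon_k(z)=\infty$ otherwise. For each $z\in Y\cap S^-$ and all large $k$,
$$\varepsilon_k(z)\le h(z,Y\setminus W_k)+2^{1-k}\longrightarrow0.$$

The algorithm sweeps these certificates in turn and stops at the first success on $W$. If the generation were continued forever, it would produce a pair $(Y,V)$ with the law in Lemma 1. By Proposition 5, the algorithm stops almost surely and returns $X\cap W$ for that pair. Its output therefore has exactly the stationary law. ∎

**Computing (5).** The proof is unchanged if $M_n(F_k)$ is replaced by any upper bound, computed from $n,Y_n,F_k$, that tends to zero. If $g=0$, then $M_n(F)=\int_{W_n^c}F\mu\,dz$.

If $I$ is finite and $W_n=I\times[-r,0]$, put $a=\lfloor\sqrt{r/2}\rfloor$ and $G_a=(\int_0^ag_{ij})_{ij}$. Then
$$M_n(F)\le\int_{t<-r/2}Fm\,dz+\Big\|m-\sum_{l\le a}G_a^l\mu\Big\|_\infty\int F\,dz,$$
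and the right side tends to zero as $r\to\infty$. Indeed, only descendants of immigrants before $-r$ contribute. An ancestral line with at most $a$ steps, each of duration at most $a$, cannot join such an immigrant to a time after $-r/2$.

## 6. Proof of Theorem 2

Theorem 1 applies, by (a) in case (i) and by (b) in case (ii). We may assume that $R$ is an integer with $R\ge\ell$. Put
$$r_k=R2^k,\qquad B_k=\{|z|\le r_k,\ t\le0\}.$$
The target window is $B_0$. Constants below do not depend on $R$ or $k$.

### 6.1 Sampling whole clusters

A *cluster* $\mathcal C$ is an immigrant together with all its descendants. The clusters form a Poisson process, whose intensity we call $\nu$. Cluster sizes are total progenies of a subcritical Poisson branching process with finitely many types. They therefore have an exponential moment.

For a box $B$, define a measure on pointed clusters by
$$\nu_B(d\mathcal C,dy)=\nu(d\mathcal C)\sum_{y'\in\mathcal C\cap B}\delta_{y'}(dy).$$
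Its mass is $\int_Bm\,dz$. By the Mecke formula, applied at each generation, the ancestral line $y_0,\dots,y_n=y$ has density
$$\mu(y_0)\,g(y_1,y_0)\cdots g(y_n,y_{n-1})\,\mathbf 1_B(y_n),$$
and each member of the line has in addition an independent ordinary progeny. The normalised measure can thus be sampled as follows.

1. Choose $y\in B$ with density proportional to $m$.
2. Trace its ancestry. An individual $z$ is an immigrant with probability $\mu(z)/m(z)$. It has a parent in $dy'$ with probability $g(z,y')m(y')\,dy'/m(z)$.
3. Attach the independent progenies.

Let $T$ be the total size of the clusters in a Poisson process of intensity $\nu_B$. For small $\theta>0$, let $\zeta(z)$ be the mean of $e^{\theta|\mathcal C|}$ for a cluster rooted at $z$. It depends only on the type of $z$, and tends to $1$ as $\theta\to0$.

The subtrees of an individual form a Poisson process, and weighting by $e^{\theta|\mathcal C|}$ multiplies its intensity by the corresponding weight of each subtree. Hence $e^{\theta|\mathcal C|}\nu$ is the cluster measure $\nu'$ with parameters
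$$\mu'=\zeta\mu,\qquad g'(z,y)=\zeta(z)g(z,y).$$
Fix $\theta$ so small that these parameters are subcritical, and let $m'$ be their rates. Then
$$\Theta(B):=\mathbb Ee^{\theta T}=\exp\int_B(m'-m)\,dz\le e^{C|B|}.\tag{6}$$
The Poisson law of intensity $\nu'_B$ has density $e^{\theta T}/\Theta(B)$ with respect to that of intensity $\nu_B$. By (6) and Jensen's inequality, $\mathbb ET\le C|B|$. The same bound holds for the primed parameters, since they too are subcritical.

### 6.2 The algorithm

Let $\omega_k$, $k\ge1$, be independent Poisson processes of intensities $\nu_{B_k}$, with total sizes $T_k$. Keep a pair $(\mathcal C,y)\in\omega_k$ if $y$ is the earliest point of $\mathcal C\cap B_k$ and, when $k\ge2$, the cluster misses $B_{k-1}$. Call the retained clusters *layer $k$*. Together, the layers have the law of all clusters meeting $S^-$. Layers $1,\dots,k$ determine $Y\cap B_k$.

Draw $K$ and $(\xi_k)$ as in Section 5.1, with $\sigma=2^{-\beta}$. Put
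$$\mathcal E_k=\{e^{\theta T_k}>\Theta(B_k)/p_k\},$$
so that $\mathbb P(\mathcal E_k)\le p_k\le1/2$. Generate $\omega_k$ as follows.

- If $\xi_k=1$, draw one Poisson sample of intensity $\nu'_{B_k}$. Accept it with probability $\mathbf 1_{\mathcal E_k}\Theta(B_k)e^{-\theta T_k}/p_k\le1$.
- If $\xi_k=0$, or that sample is refused, sample $\omega_k$ conditioned on $\mathcal E_k^c$ by rejection.

The first branch produces exactly the restriction of the desired law to $\mathcal E_k$. The second supplies the remaining mass. So the $\omega_k$ are independent and have the right laws. Whatever the value of $\xi_k$, this step generates at most $Cr_k^D$ points on average, by Wald's identity.

For $l>K$, the event $\mathcal E_l$ does not occur, so (6) gives $T_l\le Cr_l^D$. Now let $k\ge\max(K,2)$ and $z\in B_{k-1}$. For $l>k$, the points of layer $l$ in $S^-$ lie at distance at least $r_l/4$ from $z$. The total contribution of these layers to $h(z,Y)$ is therefore at most
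$$C\sum_{l>k}r_l^{D-\beta}\le C_1r_k^{D-\beta}=:\delta_k.$$

Let $Z_k$ be the union of layers $1,\dots,k$, with independent uniform marks. We obtain a certificate on $B_k$ by setting
$$\varepsilon_k(z)=h(z,Z_k\setminus B_k)+\delta_k\quad\text{on }B_{k-1},$$
and $\varepsilon_k=\infty$ elsewhere.

Stop at the first $k\ge\max(K,2)$ whose sweep succeeds on $B_0$, and call this index $N$. By Proposition 5, $N$ is finite and the output is exact. The event $\{N\ge k\}$ is known before $\omega_k$ is generated. Hence
$$\mathbb E[\text{number of generated points}]\le C\sum_{k\ge1}r_k^D\,\mathbb P(N\ge k).\tag{7}$$

### 6.3 Comparison with an adapted sweep

The certificates are not adapted in time. We therefore compare the algorithm with an adapted sweep on the space of Section 3.

Fix $k\ge2$ and put $e(z)=h(z,Y\setminus B_k)+\delta_k$, which is predictable. Start from $\tilde L=\emptyset$ and $\tilde U=Y$, and visit $Y\cap B_{k-1}$ in time order.

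- Add $z$ to $\tilde L$ if $u_z<\underline\phi_z[\tilde L,\tilde U]-3e(z)$.
- Remove $z$ from $\tilde U$ if $u_z>\overline\phi_z[\tilde L,\tilde U]+3e(z)$.

Let $\mathcal U_k$ be the event that $\tilde U\setminus\tilde L$ meets $B_0$. It is a function of $(Y,V)$.

If $K\le k$, then $|u_z-\hat u_z|\le\varepsilon_k(z)\le e(z)$ on $B_{k-1}$. By induction over the visited points, the actual interval $[L,U]$ stays inside $[\tilde L,\tilde U]$, and every decision of the adapted sweep is also made by the actual sweep. Consequently,
$$\mathbb P(N>k)\le2^{-\beta k}+\mathbb P(\mathcal U_k).\tag{8}$$
By (7) and (8), it remains to prove that $\mathbb P(\mathcal U_k)\le C2^{-\alpha k}$ for some $\alpha>D$.

### 6.4 Case (i)

Put $\alpha=\beta-D>D$. For all $a>0$,
$$\int_{|z-y|\ge a}h(z,y)\,dy\le Ca^{-\alpha}.$$
In particular, $\mathbb Ee(z)\le Cr_k^{-\alpha}$ on $B_{k-1}$.

Let $f(z)$ be the mean intensity of $\tilde U\setminus\tilde L$, and let $\mathsf h$ be the integral operator with kernel $h$. We have $f\le m\le C$ everywhere. On $B_{k-1}$, (P1) and (Lip) give $f\le6\,\mathbb Ee+\mathsf hf$. So on $S^-$,
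$$f\le Cr_k^{-\alpha}+C\,\mathbf 1_{S^-\setminus B_{k-1}}+\mathsf hf.\tag{9}$$

Since $\rho(\bar H)<1$, we have $\|\mathsf h^n\|_{\infty\to\infty}\le C\varrho^n$ for some $\varrho<1$. An $n$-step path from $B_0$ to $S^-\setminus B_{k-1}$ has a step of length at least $r_k/(4n)$. Iterating (9) and summing over the position of that step gives, for $z\in B_0$,
$$f(z)\le Cr_k^{-\alpha}+C\sum_{n\ge1}n\varrho^n\Big(\frac{r_k}{4n}\Big)^{-\alpha}\le Cr_k^{-\alpha}.$$
Therefore
$$\mathbb P(\mathcal U_k)\le\int_{B_0}f\,dz\le CR^{D-\alpha}2^{-\alpha k}\le C2^{-\alpha k}.$$

### 6.5 Case (ii)

Here $D=1$. Put $r=r_{k-1}$, and let $Y(s,t]$ count the points of $Y$ with times in $(s,t]$. The number of points of $Y$ in a box is stochastically at most the corresponding $T$. So by (6), for a large constant $A$, the event
$$\mathcal A=\{Y(-n,0]\le An\text{ for all integers }n\ge r\}$$
has probability at least $1-Ce^{-r}$.

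**Calm times.** Call an integer $\tau$ *calm* if $Y(\tau-n,\tau]\le16An$ for all integers $n\ge1$. This event is $\mathcal F_\tau$-measurable.

On $\mathcal A$, at most $r/8$ integers in $[-r,0]$ are not calm. To see this, note that for $n\ge r$ we have $Y(\tau-n,\tau]\le A(n+r)\le2An$. So every interval violating calmness lies in $(-2r,0]$. Working from right to left, cover the non-calm integers by disjoint violating intervals. These contain at most $2Ar$ points in all, so their total length is at most $r/8$.

If $\tau\in[-r,-r/2]$ is calm, summation by parts gives, for $t>\tau$,
$$h(z,Y_{\le\tau})\le C\sum_{n\ge1}(n+t-\tau)^{-\beta}\le C(1+t-\tau)^{1-\beta}.$$
For $\tau<t\le0$, we also have $e(z)\le h(z,Y_{\le\tau})+\delta_k$ and $\delta_k\le C(1+t-\tau)^{1-\beta}$. So Lemma 3 applies to $(\tilde L,\tilde U)$ with $t_1=0$, $\eta=3e$ and
$$b(z)=C_2(1+t-\tau)^{1-\beta},$$
for a large constant $C_2$.

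**Attempts.** Start an attempt at the first calm integer $\tau$ in $[-r,-r/2]$. It succeeds if its band has no atom in $(\tau,0]$. Otherwise, let $\Delta$ be the delay until the first atom, rounded up to an integer. Start the next attempt at the first calm integer in $[\tau+\Delta,-r/2]$, if there is one.

By (P2), given the past, each attempt succeeds with probability at least
$$p=\exp\Big(-qC_2\int_0^\infty(1+s)^{1-\beta}ds\Big)>0.$$
For every $s>0$, it fails with $\Delta>s$ with conditional probability at most $Cs^{2-\beta}$.

Since $r/2\ge R$, a success rules out $\mathcal U_k$ by Lemma 3. If no attempt succeeds, every calm integer in $[-r,-r/2]$ lies in one of the intervals $[\tau_j,\tau_j+\Delta_j)$. On $\mathcal A$ this forces $\sum_j\Delta_j\ge r/4$. Hence $\Delta_j>r/(8j^2)$ for some $j$. It follows that
$$\mathbb P(\mathcal U_k)\le Ce^{-r}+C\sum_{j\ge1}(1-p)^{j-1}\Big(\frac r{8j^2}\Big)^{2-\beta}\le Cr^{2-\beta}.$$
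This is the required bound, with $\alpha=\beta-2>1$. ∎

## References

1. T. C. Phi, E. Löcherbach, P. Reynaud-Bouret. Kalikow decomposition for counting processes with stochastic intensity and application to simulation algorithms. *J. Appl. Probab.* (2023). arXiv:2104.00495.
2. P. Hodara, E. Löcherbach. Hawkes processes with variable length memory and an infinite number of components. *Adv. Appl. Probab.* 49 (2017).
3. T. C. Phi, A. Muzy, P. Reynaud-Bouret. Event-scheduling algorithms with Kalikow decomposition for simulating potentially infinite neuronal networks. arXiv:1910.10576.
4. P. Brémaud. Sampling cluster point processes: a review. arXiv:1604.06643.
5. B. P. I. Gonçalves, L. Mauffret. Perfect simulation for interacting Hawkes processes with reset-induced variable length memory. arXiv:2605.13519.
6. J. Møller, J. G. Rasmussen. Perfect simulation of Hawkes processes. *Adv. Appl. Probab.* 37 (2005).
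7. X. Chen. Perfect sampling of Hawkes processes and queues with Hawkes arrivals. arXiv:2002.06369.
8. X. Chen, X. Wang. Perfect sampling of multivariate Hawkes processes. arXiv:2007.05940.
9. P. Brémaud, L. Massoulié. Stability of nonlinear Hawkes processes. *Ann. Probab.* 24 (1996).
10. L. Massoulié. Stability results for a general class of interacting point processes dynamics, and applications. *Stochastic Process. Appl.* 75 (1998).
11. M. Costa, C. Graham, L. Marsalle, V. C. Tran. Renewal in Hawkes processes with self-excitation and inhibition. arXiv:1801.04645.
12. M. B. Raad. Renewal time points for Hawkes processes. arXiv:1906.02036.
13. P. Robert, G. Vignoud. A Palm space approach to non-linear Hawkes processes. *Electron. J. Probab.* 29 (2024).
14. M. Costa, M. Ligonnière. A branching construction for nonlinear Hawkes processes: application to a case of infinite inhibition. arXiv:2611.34589.
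15. W. S. Kendall, J. Møller. Perfect simulation using dominating processes on ordered spaces, with application to locally stable point processes. *Adv. Appl. Probab.* 32 (2000).
16. J. van den Berg, J. E. Steif. On the existence and nonexistence of finitary codings for a class of random fields. *Ann. Probab.* 27 (1999).
17. P. Brémaud, L. Massoulié. Hawkes branching point processes without ancestors. *J. Appl. Probab.* 38 (2001).
18. Y. Chen, J. Dong, H. Ni. ε-strong simulation of fractional Brownian motion and related stochastic differential equations. arXiv:1902.07824.
19. A. Lee, A. Doucet, K. Łatuszyński. Perfect simulation using atomic regeneration with application to sequential Monte Carlo. arXiv:1407.5770.
20. A. Brix, W. S. Kendall. Simulation of cluster point processes without edge effects. *Adv. Appl. Probab.* 34 (2002).
21. P. Brémaud. *Point Processes and Queues: Martingale Dynamics.* Springer, 1981.
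22. A. G. Hawkes, D. Oakes. A cluster process representation of a self-exciting process. *J. Appl. Probab.* 11 (1974).
23. J. Jacod. Multivariate point processes: predictable projection, Radon–Nikodym derivatives, representation of martingales. *Z. Wahrsch. Verw. Gebiete* 31 (1975).
24. M. Huber. Nearly optimal Bernoulli factories for linear functions. *Combin. Probab. Comput.* 25 (2016).
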